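\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Asl}{Asl}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A resolvent proof of aging]{A resolvent proof of clock convergence and aging
in Bouchaud's asymmetric trap model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, in almost every environment, the blocked clock process
of Bouchaud's asymmetric trap model converges to a stable subordinator and the model
ages according to the arcsine law. The Laplace transform of the clock solves a linear
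equation, which becomes a contraction once its diagonal is taken out. One argument
covers all $d\geq2$ and all values of the asymmetry parameter. For $d\geq3$ we recover
the theorems of Gayrard and \v Svejda in full. For $d=2$ we recover their result on the
classical correlation function, and we prove the others with longer blocks and larger
balls, showing that they fail with the original sizes. We also give a counterexample
to their general convergence criterion, which our proof replaces.
\end{abstract}
\maketitle

\section{Introduction and main results}

Section \ref{s:setting} recalls the problem and earlier work on it. Section
\ref{s:main} gives a convergence criterion on an arbitrary countable state space, and
Section \ref{s:batm} states its consequences for the trap model.

\subsection{Markov jump processes and their clocks}\label{s:setting}

Let $J$ be a non-explosive continuous time Markov chain on a countable set
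$\mathcal V$, started at a vertex $0$. We write $P_x$ for its law from $x$, $P=P_0$,
and $q_t(x,y)=P_x(J(t)=y)$. Given depths $\tau(x)\geq\bar c>0$, the \emph{clock
process} and the associated trap dynamics are
\[
S(t)=\int_0^t\tau(J(s))\,ds,\qquad X(t)=J(S^{-1}(t)).
\]
For scales $a_n,c_n\to\infty$ and a block length $1\leq b_n=o(a_n)$, the rescaled
clock and its \emph{blocked} version are
\[
S_n(t)=c_n^{-1}S(a_nt),\qquad
S_n^b(t)=c_n^{-1}S\bigl(b_n\lfloor\lfloor a_nt\rfloor/b_n\rfloor\bigr).
\]

Trap models were proposed by Bouchaud \cite{Bou} as a mechanism for aging. When the
clock converges to a stable subordinator, one expects two-time correlation functions
to converge to the arcsine law; see \cite{BAC08} for this scheme. For the symmetric
model on $\Z^d$, $d\geq2$, aging and scaling limits were obtained by coarse graining
the trajectory \cite{BCM,BAC07}. Fontes and Mathieu \cite{FM} gave a softer argument,
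valid in law or in probability with respect to the environment. For the asymmetric
model, coarse graining was carried out by Barlow and \v Cern\'y \cite{BC} for $d\geq3$
and by \v Cern\'y \cite{Ce} for $d=2$. Mourrat \cite{Mou} found another proof for
$d\geq5$, based on mixing of the environment seen from the walk. These three papers
treat the unblocked clock and the scaling limit of $X$. Gayrard and \v Svejda \cite{GS}
addressed $J_1$ convergence of the blocked clock and almost sure aging, through a
general criterion modelled on Durrett and Resnick \cite{DR}.

Our proof computes the Laplace transform of the clock directly. It does not classify
traps by depth or coarse grain the trajectory. It needs no estimates on the range of
the walk, no mixing rates, and no limit theorem for dependent arrays. The only result
about the model that we import is the heat kernel theorem of Barlow and Deuschel
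\cite{BD}, which is also the starting point of \cite{BC,Ce,GS}. The central identity,
\eqref{eq:v}, is a lattice form of the point interaction method for domains with many
small holes \cite{Oz,FPR}; on a graph it is exact.

\subsection{Main results}\label{s:main}

For $\lambda,\mu>0$, and suppressing $n$ from the notation, set
\begin{gather*}
G(x,y)=\int_0^\infty e^{-\mu t/a_n}q_t(x,y)\,dt,\qquad g(x)=G(x,x),\qquad
\gamma(x)=\frac{\lambda\tau(x)}{c_n},\\
W(x)=\frac{\gamma(x)}{1+\gamma(x)g(x)},\qquad K(x,y)=G(x,y)W(y)\mathbf 1_{y\neq x},
\end{gather*}
and $K(x,A)=\sum_{y\in A}K(x,y)$. However deep the trap at $x$ may be, its weight
$W(x)$ is at most $1/g(x)$.

Let $V$ be a subordinator with $Ee^{-\lambda V(t)}=e^{-t\Phi(\lambda)}$. We ask for
sets $\Gamma_n^1\subset\Gamma_n^2\subset\cdots\subset\mathcal V$ such that the
following hold as $n\to\infty$, for all rational $\lambda,\mu>0$ and all $j\geq1$.

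\smallskip
\noindent{\bf (R-0)} For all $t\geq0$, $P(J(a_nt)\in\Gamma_n^1)\to1$ and
$(\gamma g)(J(a_nt))\to0$ in probability.

\smallskip
\noindent{\bf (R-1)} $\sup_{x\in\Gamma_n^j}|K(x,\mathcal V)-\Phi(\lambda)/\mu|\to0$.

\smallskip
\noindent{\bf (R-2)} $\sup_{x\in\Gamma_n^j}K(x,\mathcal V\setminus\Gamma_n^{j+1})\to0$.

\smallskip
\noindent Two further conditions concern the block length.

\smallskip
\noindent{\bf (R-3)} For some $m_n=o(b_n)$ and all $T>0$,
\begin{equation}\label{eq:R3}
\sup_{x\in\Gamma_n^2}P_x(J\text{ visits $x$ during }[m_n,Ta_n])\to0 .
\end{equation}

\noindent{\bf (R-4)} For all $t>0$,
$\sup_{0\leq h\leq b_n}\|q_{a_nt+h}(0,\cdot)-q_{a_nt}(0,\cdot)\|_1\to0$.

\begin{theorem}\label{t:criterion}
Under (R-0)--(R-2), the finite-dimensional distributions of $S_n$ converge to those of
$V$. If (R-3) and (R-4) hold as well, then $S_n^b\Rightarrow V$ in $D[0,\infty)$ with
the $J_1$ topology.
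\end{theorem}

\subsection{Application to Bouchaud's asymmetric trap model (BATM)}\label{s:batm}

Let $\mathcal V=\Z^d$, $d\geq2$. Under $\P$, let the $\tau(x)\geq\bar c$ be i.i.d.\ with
\[
\P(\tau(0)>u)\sim C_0u^{-\alpha}\quad(u\to\infty),\qquad \alpha\in(0,1).
\]
Fix $\theta\in[0,1]$ and let $J$ be the variable speed random walk (VSRW), which jumps
between neighbours $x,y$ at rate $(\tau(x)\tau(y))^\theta$. Then $X$ jumps at rate
$\tau(x)^{\theta-1}\tau(y)^\theta$; this is BATM. The parameter $n$ may be real. Put
\[
L=\log n,\qquad \ell=\begin{cases}L,&d=2,\\ 1,&d\geq3,\end{cases}\qquad
c_n=n,\qquad a_n=n^\alpha\ell^{1-\alpha}.
\]
We call a scale $m_n$ \emph{admissible} if $m_n=o(a_n)$ and
\[
m_n/L^8\to\infty\quad(d\geq3),\qquad\qquad \log m_n/\log a_n\to1\quad(d=2).
\]

\begin{theorem}\label{t:clock}
There is a constant $\kappa\in(0,\infty)$ such that $\P$-a.s., for every admissible
$b_n$, $S_n^b\Rightarrow V$ in the $J_1$ topology, where $V$ is the stable subordinator
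with $\Phi(\lambda)=\kappa\lambda^\alpha$. The finite-dimensional distributions of
$S_n$ have the same limit.
\end{theorem}

For $\rho>0$ and a radius $r_n$, let
\[
\mathcal C_n^1(\rho)=P\bigl(X(n)=X(n(1+\rho))\bigr),\qquad
\mathcal C_n^2(\rho)=P\Bigl(\sup_{n<t<n(1+\rho)}|X(t)-X(n)|\leq r_n\Bigr).
\]
Let $\mathcal C_n^3(\rho)$ be the probability that both events occur, and let
$\mathcal C_n^\e(\rho)$ be $\mathcal C_n^2(\rho)$ with radius $\e\sqrt{a_n}$. Write
$\Asl_\alpha(u)=\frac{\sin\pi\alpha}{\pi}\int_0^ux^{\alpha-1}(1-x)^{-\alpha}dx$.

\begin{theorem}\label{t:aging}
$\P$-a.s., for all $\rho>0$ and whenever $r_n^2$ is admissible,
\[
\lim_{n\to\infty}\mathcal C_n^i(\rho)=\Asl_\alpha(1/(1+\rho)),\qquad i=1,2,3.
\]
Moreover,
$\lim_{\e\to0}\limsup_{n}|\mathcal C_n^\e(\rho)-\Asl_\alpha(1/(1+\rho))|=0$.
\end{theorem}

Theorems 1.5 and 1.6 of \cite{GS} are the statements about $S_n^b$ and
$\mathcal C^1_n,\mathcal C_n^2,\mathcal C^3_n$ for one choice of $b_n$ (there called
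$\theta_n$), with $r_n^2=b_n\log b_n$. For $d\geq3$ that choice is $b_n=L^\beta$ with
$\beta>12/(1-\alpha)$, which is admissible. For $d=2$ it is $b_n=n^{\alpha\beta}$ with
$\beta<1/6$, which is not. This does not affect $\mathcal C_n^1$. The other planar
statements have to be changed, because the walk returns to a trap on all polynomial
time scales.

\begin{proposition}\label{p:sharp}
Let $d=2$ and $\beta<1$. The following holds $\P$-a.s. If $b_n\leq a_n^\beta$, then
$S_n^b$ does not converge in the $J_1$ topology. If $r_n^2\leq a_n^\beta$, then for
some $\rho>0$,
\[
\liminf_n\mathcal C_n^3(\rho)\leq\liminf_n\mathcal C_n^2(\rho)<\Asl_\alpha(1/(1+\rho)).
\]
\end{proposition}

The general criteria of \cite[Theorems 1.1 and 1.3]{GS} also fail as stated; Section
\ref{s:counter} gives a counterexample. We use no result of \cite{GS}.

Theorem \ref{t:criterion} is proved in Section \ref{s:proof}. Sections \ref{s:vsrw} and
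\ref{s:verif} check its conditions for BATM, and Section \ref{s:aging} proves Theorem
\ref{t:aging}. The Appendix contains the proof of one lemma and the two negative
results.

\section{Proof of Theorem \ref{t:criterion}}\label{s:proof}

From now on we write $a,b,m$ for $a_n,b_n,m_n$.

\subsection{Finite-dimensional distributions}

Let $\mathbf e$ be an independent exponential time of mean $a/\mu$, and let
$u(x)=E_x\exp(-\lambda S(\mathbf e)/c_n)$. The identity
\[
1-e^{-\int_0^T\gamma(J(s))ds}=\int_0^T\gamma(J(t))\,e^{-\int_t^T\gamma(J(s))ds}\,dt
\]
at $T=\mathbf e$ and the Markov property give $1-u(x)=\sum_yG(x,y)\gamma(y)u(y)$. We
take the term $y=x$ out of the sum. Since $v=(1+\gamma g)u$ satisfies $\gamma u=Wv$,
the equation becomes
\begin{equation}\label{eq:v}
v=1-Kv.
\end{equation}
In particular $0\leq v\leq1$. With $z=\Phi(\lambda)/\mu$ and $\bar v=1/(1+z)$,
\[
v-\bar v=\bar v\,(z-K1)-K(v-\bar v).
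\]
By (R-1) and (R-2), the numbers
$\epsilon_j=\limsup_n\sup_{\Gamma_n^j}|v-\bar v|\leq1$ satisfy
$\epsilon_j\leq z\epsilon_{j+1}$. Hence $\epsilon_1=0$ whenever $\mu>\Phi(\lambda)$.

Fix a rational $\lambda$. Let $x_n\in\Gamma_n^1$ satisfy $(\gamma g)(x_n)\to0$ for
$\mu=1$, and therefore for all $\mu\geq1$. We have shown that, for all large rational
$\mu$,
\[
u(x_n)=\int_0^\infty\mu e^{-\mu t}E_{x_n}e^{-\lambda S_n(t)}\,dt\longrightarrow
\frac{\mu}{\mu+\Phi(\lambda)} .
\]
The function $t\mapsto E_{x_n}e^{-\lambda S_n(t)}$ is monotone, so by the continuity
theorem for Laplace transforms it converges pointwise to $e^{-t\Phi(\lambda)}$. By (R-0)
it follows that $E_{J(as)}e^{-\lambda S_n(t)}\to e^{-t\Phi(\lambda)}$ in probability,
for all $s,t\geq0$. The Markov property now shows that the joint Laplace transforms of
the increments of $S_n$ converge, at rational arguments, to those of $V$. This proves
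the first assertion. Since $S_n$ is monotone and $b=o(a)$, the finite-dimensional
distributions of $S_n^b$ have the same limit.

\subsection{Marks}

Let $e_1,e_2,\dots$ be i.i.d.\ mean one exponentials, independent of $J$. We call the
times $\zeta_i=S^{-1}(c_n(e_1+\dots+e_i))$ \emph{marks}, and say that $J(\zeta_i)$ is
marked at time $\zeta_i$. Take $\lambda=1$. Given $J$, the marks form a Poisson process
of intensity $\gamma(J(t))dt$. Their number in $[0,Ta]$ is tight, because $S_n(T)$ is.

From $x$, the chain hits $y$ before $\mathbf e$ with probability $G(x,y)/g(y)$. If it
does, its total time at $y$ before $\mathbf e$ is exponential with mean $g(y)$. Thus
\begin{equation}\label{eq:marked}
P_x(y\text{ is marked before }\mathbf e)=G(x,y)W(y),
\end{equation}
and consequently, for $A\not\ni x$,
\begin{equation}\label{eq:union}
P_x(\text{a site of $A$ is marked by time }Ta)\leq e^{\mu T}K(x,A).
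\end{equation}

\begin{lemma}\label{l:marks}
Assume (R-0)--(R-2) and let $m$ satisfy \eqref{eq:R3}. Fix $T>0$. With probability
tending to one as first $n\to\infty$ and then $\delta\to0$, any two marks in $[0,Ta]$
that are within $\delta a$ of each other are at the same site and within $m$ of each
other.
\end{lemma}

\begin{proof}
By (R-0), $0\in\Gamma_n^1$ for large $n$. By \eqref{eq:union} and (R-2), all sites
marked by time $Ta$ lie in $\Gamma_n^2$ with probability $1-o(1)$. Start the chain at
$x\in\Gamma_n^2$ and let $\delta$ be rational. By \eqref{eq:union} with $\mu=1/\delta$
and (R-1), a site other than $x$ is marked by time $\delta a$ with probability at most
$e\Phi(1)\delta+o(1)$. By \eqref{eq:R3}, $x$ is marked during $[m,Ta]$ with probability
$o(1)$. Apply the strong Markov property at each of the first $I$ marks, and let
$n\to\infty$, $\delta\to0$ and $I\to\infty$, in this order.
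\end{proof}

\subsection{Convergence in the $J_1$ topology}

We first show that marks avoid the ends of the blocks:
\begin{equation}\label{eq:grid}
P(\text{some mark in $[0,Ta]$ is within $m$ of }b\Z)\to0 .
\end{equation}
Let $p_h$ be the probability that some mark in $[\delta a+h,Ta+h]$ is within $m$ of
$h+b\Z$. By the Markov property and (R-4), $p_h=p_0+o(1)$ uniformly in $h\in[0,b]$. The
average of $p_h$ over this interval is at most $E[1\wedge 2mN/b]\to0$, where $N$ is the
number of marks in $[0,(T+1)a]$. So $p_0\to0$. As
$P(\zeta_1\leq\delta a)\to1-e^{-\delta\Phi(1)}$ and $\delta$ is arbitrary,
\eqref{eq:grid} follows.

Let $\mathcal B$ be the event that $S_n^b$ increases by more than $\e$ on each of two
adjacent subintervals of $[0,T]$ of total length at most $\delta$. By
\cite[Theorems 13.3 and 16.7]{Bil}, convergence of finite-dimensional distributions to
a subordinator implies $J_1$ convergence provided
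$\lim_{\delta\to0}\limsup_nP(\mathcal B)=0$ for all $\e,T>0$.

On $\mathcal B$, and for large $n$, the clock $S$ increases by more than $\e c_n$ on
each of two subintervals of $[0,Ta]$ that meet at a point of $b\Z$ and have total
length at most $2\delta a$. Given $J$, both contain a mark with probability at least
$(1-e^{-\e})^2$. In that case either the conclusion of Lemma \ref{l:marks} fails for
$2\delta$, or the event in \eqref{eq:grid} occurs. Hence
$\lim_{\delta\to0}\limsup_nP(\mathcal B)=0$, and Theorem \ref{t:criterion} is proved.
\qed

\section{Application to BATM}\label{s:vsrw}

Constants $c,C$ may depend on $d,\theta,\lambda,\mu$ and the law of $\tau(0)$.
Estimates are meant for large $n$.

\subsection{The VSRW}

The following is \cite[Theorems 1.2 and 5.14]{BD}. It applies to the conductances
$(\tau(x)\tau(y))^\theta$ by \cite[Theorem 6.1]{BD} and \cite[Lemma 9.1]{BC}. Part (a)
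is Nash's bound, and holds in every environment with $\tau\geq\bar c$.

\begin{theorem}\label{t:BD}
The walk $J$ is a.s.\ non-explosive and $q_t$ is symmetric. There are random variables
$U_x\geq1$ with $\P(U_x>r)\leq Ce^{-cr^{1/3}}$ such that the following hold.
\begin{itemize}
\item[(a)] $q_t(x,y)\leq Ct^{-d/2}$ for all $x,y,t$.
\item[(b)] If $|x-y|\vee\sqrt t\geq U_x$, then
$q_t(x,y)\leq Ct^{-d/2}e^{-c|x-y|^2/t}$ for $t\geq|x-y|$, and
$q_t(x,y)\leq Ce^{-c|x-y|}$ for $t\leq|x-y|$.
\item[(c)] If $\sqrt t\geq U_x\vee|x-y|$, then $q_t(x,y)\geq ct^{-d/2}$.
\item[(d)] $\P$-a.s., $\sup_y|t^{d/2}q_t(0,y)-\varphi(y/\sqrt t)|\to0$ as $t\to\infty$,
where $\varphi$ is a deterministic centred Gaussian density.
\end{itemize}
\end{theorem}

\subsection{Consequences of the heat kernel bounds}

Let $\Omega_n$ be the event that $U_x\leq L^4$ for all $|x|\leq3n$. Then
$\P(\Omega_n^c)\leq n^{-2}$. By Borel--Cantelli, a.s.\ all but finitely many $x$
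satisfy $U_x\leq(\log|x|)^{7/2}$ and $\tau(x)\leq|x|^{2d/\alpha}$. In particular
$\Omega_n$ holds for all large $n$. In the rest of this section we work on $\Omega_n$.
For $|x|\leq3n$, (b) gives
\begin{equation}\label{eq:hk}
q_t(x,y)\leq\begin{cases}Ct^{-d/2}e^{-c|x-y|/\sqrt t},&t\geq L^8,\\
Ce^{-c|x-y|/L^4},&t\leq L^8.\end{cases}
\end{equation}
Since $W\leq\gamma$ grows at most polynomially, while $e^{-cL^2}$ decays faster than
any power of $n$, it follows that a.s., uniformly in $|x|\leq n$,
\begin{equation}\label{eq:tail}
\int_0^\infty e^{-\mu t/a}\sum_yq_t(x,y)(1+W(y))\,
\mathbf 1_{\{t>aL^2\text{ or }|y-x|>\sqrt aL^3\}}\,dt\to0 .
\end{equation}

If $J$ leaves the ball of radius $r$ around $x$ by time $t$, then $J(2t)$ is at
distance at least $r/2$ from $x$ or from the exit point. So \eqref{eq:hk} and the
strong Markov property yield
\begin{equation}\label{eq:exit}
P_x\Bigl(\sup_{s\leq t}|J(s)-x|>r\Bigr)\leq Ce^{-cr/\sqrt t},
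\qquad |x|\leq n,\quad r\leq n,\quad t\geq L^8 .
\end{equation}

Integrating (c) over $[L^8,a/L]$, and using (a) for the upper bound, we get
\begin{equation}\label{eq:g}
1/H\leq g(x)\leq C\ell\quad\text{for }|x|\leq3n,\qquad
\text{where } H=C_1L^{4(d-2)}/\ell
\end{equation}
and $C_1$ does not depend on $\lambda,\mu$. Hence, for $|x|\leq3n$, the weights are
dominated by an i.i.d.\ field:
\begin{equation}\label{eq:w}
W(x)\leq Cw(x),\qquad w(x)=\frac{\tau(x)}n\wedge H,\qquad
\E w(x)\leq Cn^{-\alpha}H^{1-\alpha}\leq\frac{CL^{4(d-2)}}{a}.
\end{equation}

Take $\mu=1$. By the strong Markov property,
$\int_m^\infty e^{-t/a}q_t(x,x)dt$ is at least $e^{-T}g(x)$ times the probability of a
visit to $x$ during $[m,Ta]$. Thus, for admissible $m$,
\begin{equation}\label{eq:return}
\sup_{|x|\leq n}P_x(J\text{ visits $x$ during }[m,Ta])
\leq Ce^TH\int_m^\infty e^{-t/a}t^{-d/2}dt\to0 .
\end{equation}
Indeed, the bound is of order $(L^8/m)^{d/2-1}$ if $d\geq3$, and $L^{-1}\log(a/m)$ if
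$d=2$.

Finally, Gaussian bounds imply that the heat kernel varies slowly, as is well known
(see \cite{FS}). We prove the form that we need in the Appendix.

\begin{lemma}\label{l:osc}
For every $\e>0$ there is $\delta\in(0,1)$ such that the following holds on $\Omega_n$
for large $n$. If $|x|\leq n$, $\sqrt a\leq t\leq aL^2$, and $\Z^d$ is partitioned into
cubes $Q$ of side $r\leq\delta\sqrt t$, then
$\sum_Q|Q|\,\osc_Qq_t(x,\cdot)\leq\e$.
\end{lemma}

\section{Verification of Conditions (R-0)--(R-4)}\label{s:verif}

Since $\sum_yG(x,y)=a/\mu$, Condition (R-1) is a law of large numbers for $W$. Until
Section \ref{s:concl} we let $n$ run through $\mathcal N=\{e^{\sqrt k}:k\geq1\}$.
Ratios of consecutive elements of $\mathcal N$ tend to one, and
$\sum_{n\in\mathcal N}L^{-3}<\infty$. We fix rational $\lambda,\mu>0$.

\subsection{Convergence of the mean weight}

\begin{lemma}\label{l:mean}
$a\,\E[W(0)\wedge H]\to\kappa\lambda^\alpha$, where $\kappa\in(0,\infty)$ depends
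neither on $\lambda$ nor on $\mu$.
\end{lemma}

The proof uses two earlier ideas: sending $\tau(0)$ to infinity in the Green function
\cite{Mou}, and testing the Dirichlet principle with functions that are constant around
the trap \cite{BC}.

\begin{proof}
Let $g^s$ be the value of $g(0)$ when $\tau(0)$ is replaced by $s$. Let $\mathcal E$ be
the Dirichlet form of $J$ plus $\mu/a$ times the $\ell^2$ inner product. Then
$1/g(0)=\min\{\mathcal E(f,f):f(0)=1\}$, so $g^s$ is non-increasing in $s$. Put
$g_*=\min_{|y|\leq1}G(0,y)$ and $f=1\wedge(G(0,\cdot)/g_*)$. Comparing term by term,
$\mathcal E(f,f)\leq\mathcal E(f,G(0,\cdot)/g_*)=1/g_*$. As $f=1$ at the origin and its
neighbours, changing $\tau(0)$ does not change the energy of $f$. Hence $g^s\geq g_*$
for all $s$.

It follows that a.s., as $n$ and $s$ tend to infinity, $g^s/\ell$ has a limit
$\xi\in(0,C]$ that does not depend on $\mu$. If $d=2$, then $g_*\leq g^s\leq g(0)$ for
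$s\geq\tau(0)$, and (d) gives $\xi=\alpha\varphi(0)$. If $d\geq3$, then by (a) putting
$\mu=0$ changes $g^s$ by $o(1)$, uniformly in $s$. So the limit exists by monotonicity.
It is positive because, by (c), $g_*\geq cU_0^{2-d}$ whenever $U_0\leq L^4$.

Represent the law of $\tau(0)$ as that of a non-increasing function $F$ of a uniform
variable on $(0,1)$, and put $s=s_n(y)=F(\ell y/a)$. Since $a/\ell=(n/\ell)^\alpha$, we
have $\ell s/n\to(C_0/y)^{1/\alpha}$ and $\ell s/n\leq Cy^{-1/\alpha}$. By independence
of the depths,
\[
a\,\E[W(0)\wedge H]=\E\int_0^{a/\ell}
\Bigl(\frac n{\lambda\ell s}+\frac{g^s}{\ell}\Bigr)^{-1}\wedge(\ell H)\;dy .
\]
The integrand is at most $C(y^{-1/\alpha}\wedge U_0^{d-2})$, which is integrable. For
the second bound, use $\ell H\leq C_1U_0^{d-2}$ if $d=2$ or $U_0>L^4$, and
$g^s\geq g_*$ otherwise. The truncation disappears in the limit, because
$\ell H\to\infty$ if $d\geq3$, and $\xi\geq1/C_1$ by \eqref{eq:g} if $d=2$. By
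dominated convergence the limit is
\[
\E\int_0^\infty\frac{dy}{\lambda^{-1}(y/C_0)^{1/\alpha}+\xi}=\kappa\lambda^\alpha,
\qquad\kappa=C_0\,\frac{\pi\alpha}{\sin\pi\alpha}\,\E\,\xi^{\alpha-1}.\qedhere
\]
\end{proof}

\subsection{Almost sure averaging}

Set $B=12d+4$, $t_0=aL^{-B}$ and $D=\{y:|y|\leq\sqrt aL^4\}$.

\begin{lemma}\label{l:lln}
$\P$-a.s., for every $j$, uniformly in $|x|\leq j\sqrt aL^3$,
\[
\int_{t_0}^\infty e^{-\mu t/a}\,
\Bigl|\sum_{y\neq x}q_t(x,y)W(y)-\frac{\kappa\lambda^\alpha}a\Bigr|\,dt\to0 .
\]
\end{lemma}

\begin{proof}
\textbf{\emph{Step 1.}} We make the weights local. Let $R=\sqrt a\,e^{-\sqrt L}$.
Define $g_R(y)$ like $g(y)$, with the walk killed when its distance from $y$ exceeds
$R$, and set
\[
\widetilde W(y)=H\wedge\frac{\gamma(y)}{1+\gamma(y)g_R(y)}\leq Cw(y),\qquad
\bar w=\E\widetilde W(0).
\]
Then $\widetilde W(y)$ depends only on the depths within distance $R+1$ of $y$. On
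$\Omega_n$, for $|y|\leq n$, the strong Markov property and \eqref{eq:hk} give
\[
0\leq g(y)-g_R(y)\leq\sup_{|z-y|>R}G(y,z)\leq CR^{2-d}\sqrt L=o(1/H).
\]
By \eqref{eq:g}, $\widetilde W(y)=(1+o(1))W(y)$ uniformly in such $y$. Since
$aH\P(\Omega_n^c)\to0$, Lemma \ref{l:mean} shows that $a\bar w\to\kappa\lambda^\alpha$.

\textbf{\emph{Step 2.}} We claim that a.s., for large $n\in\mathcal N$, every dyadic
cube $Q$ that meets $D$ and has side $r\in[\sqrt aL^{-B},\sqrt a]$ satisfies
\begin{equation}\label{eq:cubes}
\Bigl|\sum_{y\in Q}(\widetilde W(y)-\bar w)\Bigr|\leq r^{d-2}L^{-1/4}.
\end{equation}
Cut $Q$ into $N$ equal dyadic cubes of side between $3R$ and $6R$. Let $Y_i$ be the sum
of $\widetilde W$ over the $i$th of them, and $\nu$ the mean of the sum of $w$ over it.
The $Y_i$ split into $2^d$ families of i.i.d.\ variables. The $w(y)$ are independent
and bounded by $H$, so expanding the $p$th power gives
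$\E Y_i^p\leq C_p\nu(\nu+H)^{p-1}$ for integers $p\geq2$. By \eqref{eq:w},
\[
N\nu\leq Cr^{d-2}L^{4(d-2)},\qquad \nu+H\leq Cr^{d-2}L^{-1-4(d-2)} .
\]
Rosenthal's inequality \cite{Ro}, applied to each family, therefore yields
\[
\E\Bigl|\sum_i(Y_i-\E Y_i)\Bigr|^p\leq C_p\bigl[(N\E Y_1^2)^{p/2}+N\E Y_1^p\bigr]
\leq C_p\bigl(r^{d-2}L^{-1/2}\bigr)^p .
\]
So \eqref{eq:cubes} fails with probability at most $C_pL^{-p/4}$. There are at most
$L^C$ cubes to consider. Taking $p$ large, the claim follows by Borel--Cantelli.

\textbf{\emph{Step 3.}} Fix $\e\in(0,1)$ and take $\delta$ from Lemma \ref{l:osc}. For
$t\in[t_0,aL^2]$ let $r$ be the largest power of two below $\delta\sqrt{t\wedge a}$,
and put $\eta=r^{-2}L^{-1/4}$. On each dyadic cube $Q$ of side $r$ that meets $D$,
compare $q_t(x,\cdot)$ with its average over $Q$. By \eqref{eq:cubes},
\[
\Bigl|\sum_{y\in Q}q_t(x,y)(\widetilde W(y)-\bar w)\Bigr|
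\leq(\bar w+\eta)\,|Q|\osc_Qq_t(x,\cdot)+\eta\sum_{y\in Q}q_t(x,y).
\]
The sum over these cubes is at most $\e\bar w+2\eta$. Its integral against
$e^{-\mu t/a}dt$ over $[t_0,aL^2]$ is at most $C\e+C\delta^{-2}L^{-1/4}\log L$. By Step
1, replacing $\widetilde W$ by $W$ and $\bar w$ by $\kappa\lambda^\alpha/a$ costs
$o(1)$. The remaining sites and times contribute $o(1)$ by \eqref{eq:tail}. The term
$y=x$ contributes at most $CH\int_{t_0}^\infty e^{-\mu t/a}t^{-d/2}dt=o(1)$. Since $\e$
is arbitrary, the lemma follows.
\end{proof}

\subsection{Verification of Conditions (R-0)--(R-2)}

The times before $t_0$ are handled by the choice of the sets $\Gamma_n^j$. By
\eqref{eq:hk} there is a deterministic function $\psi=\psi_n$, with
$\sum_z\psi(z)\leq Ct_0$, such that $\int_0^{t_0}q_t(x,y)dt\leq\psi(y-x)$ on $\Omega_n$
for $|x|\leq n$. Define
\[
\Gamma_n=\Bigl\{x:\sum_{y\neq x}\psi(y-x)w(y)\leq1/L\Bigr\},\qquad
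\Gamma_n^j=\Gamma_n\cap\{|x|\leq j\sqrt aL^3\}.
\]
These sets do not depend on $\lambda,\mu$. The event $\{x\notin\Gamma_n\}$ is
independent of $\tau(x)$. By \eqref{eq:w} and Markov's inequality, it has probability
at most $CL^{4d-B}$. Hence
\begin{equation}\label{eq:bad}
\mathbf 1_{0\notin\Gamma_n}
+a^{-d/2}\sum_{y\in D}\Bigl[(1+aw(y))\mathbf 1_{y\notin\Gamma_n}
+\mathbf 1_{\tau(y)>\sqrt n}\Bigr]
\end{equation}
has mean at most $CL^{12d-B}=CL^{-4}$. This is summable over $\mathcal N$, so
\eqref{eq:bad} tends to zero a.s.

Let $x\in\Gamma_n^j$. By \eqref{eq:tail}, \eqref{eq:w} and the definition of
$\Gamma_n$, the times $t\leq t_0$ contribute $o(1)$ to $K(x,\Z^d)$. So Lemma
\ref{l:lln} gives (R-1), with $\Phi(\lambda)=\kappa\lambda^\alpha$.

For (R-2), by \eqref{eq:tail} it suffices to bound $K(x,D\setminus\Gamma_n)$. The times
$t\leq\delta a$ contribute at most $\kappa\lambda^\alpha\delta+o(1)$, by the preceding
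paragraph and Lemma \ref{l:lln}. By (a), the later times contribute at most
$C_\delta a^{1-d/2}\sum_{y\in D\setminus\Gamma_n}w(y)$, which vanishes with
\eqref{eq:bad}. Letting $\delta\to0$ gives (R-2).

Finally, by (a), \eqref{eq:hk} and \eqref{eq:bad}, for each $t\geq0$ the site $J(at)$
lies in $\Gamma_n^1$ and has depth at most $\sqrt n$ with probability $1-o(1)$. At such
a site $\gamma g\leq C\ell/\sqrt n$. This is (R-0).

\subsection{Conclusion of the proof of Theorem \ref{t:clock}}\label{s:concl}

For general $n$, let $\bar n$ be the largest element of $\mathcal N$ not exceeding $n$.
We have verified (R-0)--(R-2) for the scales $(c_{\bar n},a_{\bar n})$. If $b$ is
admissible, there is an admissible $m=o(b)$: take $m=L^4\sqrt b$ if $d\geq3$, and
$m=b/L$ if $d=2$. So (R-3) follows from \eqref{eq:return}. Condition (R-4) follows from
(d) and Scheff\'e's lemma, because $b=o(a)$. Thus Theorem \ref{t:criterion} applies.
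Since $c_{\bar n}/c_n\to1$ and $a_{\bar n}/a_n\to1$, its conclusions hold for the scales
$(c_n,a_n)$ too. \qed

\smallskip
The marks for $c_n$ are a thinning of those for $c_{\bar n}$. So the conclusion of
Lemma \ref{l:marks} also holds as $n\to\infty$ through all reals, for every admissible
$m$.

\section{Aging in BATM}\label{s:aging}

We fix an environment in which the results of Sections \ref{s:vsrw} and \ref{s:verif}
hold, and an admissible $m$. For $0<s<s'$ let
\[
\Delta_n(s,s')=S^{-1}(ns')-S^{-1}(ns),\qquad
\Delta(s,s')=V^{\leftarrow}(s')-V^{\leftarrow}(s),
\]
where $V^\leftarrow$ is the inverse of $V$. We have
$\{S^{-1}(ns)\leq at\}=\{S_n(t)\geq s\}$, and $V(t)$ has no atoms for $t>0$. So by
Theorem \ref{t:clock} the variables $S^{-1}(ns)/a$ converge jointly in law to
$V^\leftarrow(s)$, and
\begin{equation}\label{eq:asl}
\Delta_n(s,s')/a\Rightarrow\Delta(s,s'),\qquad
A(s,s'):=P(\Delta(s,s')=0)=\Asl_\alpha(s/s').
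\end{equation}
The last equality is the arcsine law for stable subordinators
\cite[Chapter III]{Ber}. By \eqref{eq:exit}, $|X(ns)|\leq n$ with probability $1-o(1)$.
We may therefore apply \eqref{eq:exit} and \eqref{eq:return} at the stopping time
$S^{-1}(ns)$. Consider the events
\[
\mathcal M^0_n(s,s')=\{\Delta_n(s,s')\leq m\},\qquad
\mathcal M^1_n(s,s')=\{X(ns)=X(ns')\}.
\]

\subsection{Convergence of $\mathcal C^1_n(\rho)$}

\noindent\textbf{\emph{Step 1.}} We prove convergence on average over $s,s'$. By
\eqref{eq:asl} and \eqref{eq:return}, for all $s<s'$,
\begin{equation}\label{eq:upper}
\limsup_nP(\mathcal M_n^0)\leq A,\qquad P(\mathcal M_n^1\setminus\mathcal M_n^0)\to0 .
\end{equation}
The first two marks correspond to $(s,s')=(e_1,e_1+e_2)$, which has density $e^{-s'}$
on $\{0<s<s'\}$. So Lemma \ref{l:marks} and \eqref{eq:asl} give
\[
\liminf_n\iint P(\mathcal M_n^0\cap\mathcal M_n^1)\,e^{-s'}ds\,ds'
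\geq\iint A\,e^{-s'}ds\,ds' .
\]
Together with \eqref{eq:upper}, this shows that $P(\mathcal M_n^0)$ and
$P(\mathcal M_n^1)$ both converge to $A$ in $L^1(e^{-s'}ds\,ds')$.

\noindent\textbf{\emph{Step 2.}} We remove the average. The function
$P(\mathcal M_n^0(s,s'))$ is monotone in each variable and $A$ is continuous, so
$P(\mathcal M_n^0)\to A$ pointwise.

Since $X$ is reversible, the spectral theorem shows that its return probabilities are
non-increasing in time. By the Markov property, $P(\mathcal M_n^1(s,s'))$ is
non-increasing in $s'$. Let $\hat s$ and $\check s$ be independent and uniform on
$[s-\delta,s]$ and $[s,s+\delta]$. By this monotonicity and Step 1,
\[
\liminf_nP\bigl(X(n\hat s)=X(ns)\bigr)\geq\lim_nP\bigl(X(n\hat s)=X(n\check s)\bigr)
\geq A(s-\delta,s+\delta),
\]
and the right side tends to one as $\delta\to0$. The same holds for $s'$ and an
independent $\hat s'$, uniform on $[s'-\delta,s']$. Hence
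\[
\lim_{\delta\to0}\limsup_n
\bigl|P(\mathcal M_n^1(s,s'))-P(\mathcal M_n^1(\hat s,\hat s'))\bigr|=0 .
\]
By Step 1, the second probability converges to the mean of $A(\hat s,\hat s')$, which
tends to $A(s,s')$ as $\delta\to0$. So $P(\mathcal M_n^1)\to A$ pointwise. Taking
$(s,s')=(1,1+\rho)$ proves Theorem \ref{t:aging} for $i=1$. By \eqref{eq:upper}, we
also have $P(\mathcal M_n^0\,\triangle\,\mathcal M_n^1)\to0$.

\subsection{Convergence of $\mathcal C^2_n(\rho)$, $\mathcal C^3_n(\rho)$ and
$\mathcal C^\e_n(\rho)$}

Take $(s,s')=(1,1+\rho)$, choose the admissible $m$ to be $o(r_n^2)$, and let
$\mathcal M_n^2$ be the event defining $\mathcal C_n^2(\rho)$. By \eqref{eq:exit},
$P(\mathcal M_n^0\setminus\mathcal M_n^2)\to0$. On
$\mathcal M_n^2\cap\{\Delta_n>\delta a\}$, the site $J(S^{-1}(n)+\delta a)$ is within
$r_n$ of $X(n)$. So by (a),
\[
P(\mathcal M_n^2\setminus\mathcal M_n^0)\leq P(m<\Delta_n\leq\delta a)
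+Cr_n^d(\delta a)^{-d/2}.
\]
Since $P(\mathcal M_n^0)\to P(\Delta=0)$, the upper limit of the first term is at most
$P(0<\Delta\leq\delta)$, which vanishes with $\delta$. If $r_n^2$ is admissible, the
second term tends to zero. The three events $\mathcal M_n^0,\mathcal M_n^1,\mathcal M_n^2$
then agree up to probability $o(1)$, which proves the cases $i=2,3$. If $r_n=\e\sqrt a$,
the second term is $C\e^d\delta^{-d/2}$, and we let $\e\to0$ before $\delta\to0$. The
proof of Theorem \ref{t:aging} is complete. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{l:osc}}

By \eqref{eq:hk}, the cubes farther than $M\sqrt t$ from $x$ contribute at most
$Ce^{-cM}$. Fix $M$ so that this is at most $\e/2$. The other cubes have total volume
at most $CM^dt^{d/2}$. For $y,y'$ in one of them, symmetry and (a) give
\[
|q_t(x,y)-q_t(x,y')|\leq Ct^{-d/2}\|q_{t/2}(y,\cdot)-q_{t/2}(y',\cdot)\|_1 .
\]
It therefore suffices to couple walks from $y$ and $y'$ so that, for small $\delta$,
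they agree at time $t/2$ with probability close to one.

Let $\Lambda\geq3$ and $r_i=\Lambda^id\delta\sqrt t$, so that $|y-y'|\leq r_0$. Suppose
that the walks are within $r_i$ of each other, and run them for time $4r_i^2$. By (c),
both final laws dominate $c$ times the uniform law on a common ball of radius $r_i$. So
they can be coupled to agree with probability at least $c$. By \eqref{eq:hk}, except
with probability $Ce^{-c\Lambda}$, each walk is displaced by at most $r_{i+1}/3$, and
the two are then within $r_{i+1}$ of each other. After $k$ rounds the walks have thus
met, except with probability $(1-c)^k+Cke^{-c\Lambda}$. Choose $k$, then $\Lambda$, and
finally $\delta$ so small that $r_k\leq\sqrt t/4$. The rounds then take total time less
than $t/2$, and all of them start within $3n$ of the origin. \qed

\subsection{Proof of Proposition \ref{p:sharp}}

Let $m=a^{\beta'}$ with $\beta\vee0<\beta'<1$. If either assertion were false, we would
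have
\begin{equation}\label{eq:false}
\liminf_nP(\Delta_n(s,s')\leq m)\geq A(s,s')\qquad\text{for all }0<s<s'.
\end{equation}
Indeed, a $J_1$ limit of $S_n^b$ can only be $V$. The paths that jump from below $s$ to
above $s'$ form a $J_1$-open set, which $V$ charges with probability $A(s,s')$, and
such a jump of $S_n^b$ forces $\Delta_n(s,s')\leq b\leq m$. For the second assertion,
(a) shows that the event defining $\mathcal C^2_{ns}(s'/s-1)$ occurs together with
$\{\Delta_n(s,s')>m\}$ with probability $O(1+r_{ns}^2)/m=o(1)$.

We now disprove \eqref{eq:false}. Let $g'(x)$ and $g''(x)$ be the values of
$\int_0^\infty e^{-t/T}q_t(x,x)dt$ for $T=mL$ and $T=a/L$. For $|x|\leq n$, (c) gives
$g''-g'\geq cL$ and (a) gives $g''\leq CL$. So $g'\leq\eta g''$ for a constant
$\eta<1$. Use \eqref{eq:marked} with $y=x$ twice, the second time with $\eta\gamma$ in
place of $\gamma=\tau/n$. For every $\delta>0$ this gives
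\begin{align*}
P_x(x\text{ is marked by time }m)&\leq\frac{\gamma g'}{1+\gamma g'}(x)+o(1)
\leq\frac{\eta\gamma g''}{1+\eta\gamma g''}(x)+o(1)\\
&\leq P_x\bigl(S(\delta a)\geq ne_2/\eta\bigr)+o(1).
\end{align*}
Apply this at the first mark. By Lemma \ref{l:marks}, the probability that
$\zeta_2-\zeta_1\leq m$ and $J(\zeta_1)\neq J(\zeta_2)$ tends to zero. Using
\eqref{eq:asl} and letting $\delta\to0$, we obtain
\[
\limsup_nP\bigl(\Delta_n(e_1,e_1+e_2)\leq m\bigr)\leq EA(e_1,e_1+e_2/\eta)
<EA(e_1,e_1+e_2).
\]
By Fatou's lemma this contradicts \eqref{eq:false}. \qed

\subsection{A counterexample to the criterion of \cite{GS}}\label{s:counter}

Theorem 1.1 of \cite{GS} allows $J$ to be the jump chain of $X$. Let $Z$ be the
rescaled clock increment over steps $1,\dots,b$, and let sums run over
$1\leq k<\lfloor\lfloor at\rfloor/b\rfloor$. The theorem asserts that $S_n^b$ converges
to the subordinator with L\'evy measure $\nu$ under the following conditions.
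\begin{itemize}
\item[(A-0)] The rescaled clock at the end of the first block vanishes in probability.
\item[(A-1)] Uniformly in $x$, $\sum_kP(J(kb)=x)\to0$ and $\sum_kP_x(J(kb)=x)$ is
bounded.
\item[(A-2)] $\sum_kE[P_{J(kb)}(Z>u)]\to t\nu(u,\infty)$.
\item[(A-3)] $\sum_kE[P_{J(kb)}(Z>u)^2]\to0$.
\item[(A-4)] $\lim_{\e\to0}\limsup_n\sum_kE[E_{J(kb)}(Z\mathbf 1_{Z\leq\e})]=0$.
\end{itemize}

Let $Y$ be simple random walk on the $3$-regular tree, started at the root, and let
$\mathcal T$ be one of the three branches at the root. Let $\chi_i$ be i.i.d.\ positive
integers, independent of $Y$, with $P(\chi_i\geq j)=j^{-\alpha}$. Take
$J(i)=(Y_i,\chi_i)$. Let the mean holding time $h(y,j)$ of $X$ be $j$ if
$y\in\mathcal T$, and $1$ otherwise. Then $X$ is reversible with respect to
$h(y,j)P(\chi_0=j)$. Choose $c_n=n$, $a=n^\alpha$ and $b=\lfloor\log n\rfloor$.

Condition (A-1) holds because the transition probabilities of $Y$ decay exponentially,
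uniformly in space. Next, $Z\leq Z^*=n^{-1}\sum_{i=1}^b\chi_ie_i$, and
\[
P(Z^*>u)\sim\Gamma(1+\alpha)u^{-\alpha}\,b/a,\qquad
E[Z^*\wedge\e]\leq C\e^{1-\alpha}\,b/a .
\]
For the first relation, note that $Z^*>u$ requires one term above $(1-\delta)u$ or two
terms above $\delta u/b$. These bounds give (A-0), (A-3) and (A-4). From a point
farther than $b$ from the root, $Z$ equals $Z^*$ inside $\mathcal T$ and
$n^{-1}\sum_{i=1}^be_i$ outside. The walk $Y$ has positive speed and ends up in
$\mathcal T$ with probability $1/3$. So (A-2) holds with
$\nu(u,\infty)=\frac13\Gamma(1+\alpha)u^{-\alpha}$.

However, with probability $2/3$ the walk visits $\mathcal T$ only finitely often, and
then $S_n^b(1)\to0$. A stable subordinator is a.s.\ positive at time one, so the
conclusion fails. The example also contradicts \cite[Theorem 1.3]{GS}, on taking the
exact law of $J$ as the approximating kernel there. The gap is in the estimate of the
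term $(III)$ in \cite[Section 2]{GS}, where a probability is replaced by $1$ inside a
sum whose terms have both signs.

\end{document}
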